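\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\co{\colon\thinspace}
\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ham}{Ham}

\title[Energy density and nonsmooth coisotropic submanifolds]{Energy density, symplectic homeomorphisms, and nonsmooth coisotropic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the image of a coisotropic submanifold under a symplectic homeomorphism is coisotropic at every point where it has a tangent space, with no regularity assumed elsewhere. At such a point, the Hofer energy needed to move the ball of radius $r$ off the image is asymptotic to $\pi r^2/2$. The original submanifold need only be $C^1$, so Usher's characterization of coisotropic submanifolds by local rigidity extends to $C^1$ submanifolds. We show that for Lipschitz submanifolds both directions of that characterization fail.
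\end{abstract}
\maketitle

\section{Introduction, definitions and an invariance property}

A homeomorphism of a symplectic manifold $(M^{2n},\omega)$ is called symplectic if it is a compact-open limit of symplectic diffeomorphisms. Humili\`ere, Leclercq and Seyfaddini \cite{HLS} proved that if such a map takes a smooth coisotropic submanifold to a smooth submanifold, then the image is coisotropic. Usher \cite{U} deduced this from his theorem that a smooth submanifold is coisotropic exactly when all of its points are locally rigid. Both results concern smooth submanifolds, whereas images under homeomorphisms are usually not smooth.

Here we remove the hypothesis on the image. Theorem \ref{main} shows that \emph{every} tangent space of the image of a $C^1$ coisotropic submanifold is coisotropic. It also sharpens local rigidity, which asserts that a certain energy is positive, to an asymptotic formula for that energy. In particular Lipschitz images are coisotropic almost everywhere (Corollary \ref{lip}), and Usher's characterization holds in class $C^1$. Propositions \ref{ex1} and \ref{ex2} show that neither direction of the characterization survives in the Lipschitz class.

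We use the conventions $\iota_{X_H}\omega=-dH$ and $\{f,g\}=df(X_g)$, so that $X_H=i\nabla H$ on $\C^n$. For an open set $W$, the group $\Ham(W)$ consists of the time-one maps $\phi_H^1$ of compactly supported $H\co[0,1]\times W\to\R$. The Hofer norm $\|\phi\|$ is the infimum of $\|H\|=\int_0^1(\max H_t-\min H_t)\,dt$ over such $H$ with $\phi_H^1=\phi$. Put
\[ e_W(U,N)=\inf\{\|\phi\| : \phi\in\Ham(W),\ \phi(\bar U)\cap N=\varnothing\}. \]
Following \cite{U}, a point $p$ of a locally closed set $N$ is \textbf{locally rigid} if it has a neighborhood $W$, with $N\cap W$ closed in $W$, such that $e_W(U,N)>0$ for all neighborhoods $U\subset W$ of $p$. We write $B_r$ for the open ball of radius $r$ about $0\in\C^n$.

\begin{dfn}\label{tandfn}
Let $N\subset M$ be locally closed and let $p\in N$. We say that $N$ has \textbf{tangent space} $V$ at $p$ if, in a chart centered at $p$, there is a homeomorphism $\iota$ from a neighborhood of $0$ in the linear subspace $V$ onto a neighborhood of $p$ in $N$ with $\iota(v)=v+o(|v|)$.

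We say that $N$ has \textbf{energy density} $d$ at $p$ if, for every Darboux chart centered at $p$ and every sufficiently small neighborhood $W$ of $p$,
\[ \lim_{r\to0}\frac{e_W(B_r,N)}{\pi r^2}=d. \]
\end{dfn}

\begin{remark}\label{rad}
A point of positive energy density is locally rigid. By a \emph{Lipschitz submanifold} we mean a subset that is locally the bi-Lipschitz image of an open set in a Euclidean space. By Rademacher's theorem it has a tangent space at almost every one of its points.
\end{remark}

For $1\leq k\leq n$, write points of $\C^n=\C^k\times\C^{n-k}$ as $(x+iy,z)$, and let $P=\{y=0\}$ be the standard coisotropic subspace of codimension $k$. Homeomorphisms do not respect balls, so we transport the following property in place of the energy density.

\begin{dfn}\label{flatdfn}
A set $N$ is \textbf{flattenable} at $p\in N$ if, for some $1\leq k\leq n$, there are
\begin{itemize}
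\item a neighborhood $W$ of $p$ and a topological embedding $\Psi=(g,g')\co W\to\R^k\times\R^{2n-k}$ with $N\cap W=g^{-1}(0)$;
\item smooth symplectic embeddings $\chi_j\co W\to\C^n$ with $y\circ\chi_j\to g$ uniformly.
\end{itemize}
\end{dfn}

\begin{prop}\label{invt}
If $N$ is flattenable at $p$ and $\psi$ is a symplectic homeomorphism, then $\psi(N)$ is flattenable at $\psi(p)$.
\end{prop}

\begin{proof}
Inversion is continuous in the homeomorphism group of a manifold, so $\psi^{-1}$ is a limit of symplectic diffeomorphisms $\varphi_j$. Let $W'$ be a neighborhood of $\psi(p)$ with compact closure in $\psi(W)$. For large $j$ we have $\varphi_j(W')\subset W$, and $y\circ\chi_j\circ\varphi_j\to g\circ\psi^{-1}$ uniformly on $W'$. So the maps $\Psi\circ\psi^{-1}$ and $\chi_j\circ\varphi_j$ are as required.
\end{proof}

\section{Energy density and coisotropic submanifolds}

Our main result is the following. For $C^\infty$ submanifolds, the equivalence of (i) and (ii) is \cite[Theorem 2.1]{U}.

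\begin{theorem}\label{main}
For a $C^1$ submanifold $N$ of positive codimension in a symplectic manifold, the following are equivalent.
\begin{itemize}
\item[(i)] $N$ is coisotropic.
\item[(ii)] Every point of $N$ is locally rigid.
\item[(iii)] For every symplectic homeomorphism $\psi$ and every point $q$ at which $\psi(N)$ has a tangent space, this tangent space is coisotropic and $\psi(N)$ has energy density $\frac12$ at $q$.
\end{itemize}
\end{theorem}

\begin{cor}\label{lip}
Let $N$ be a $C^1$ coisotropic submanifold and $\psi$ a symplectic homeomorphism. If $\psi(N)$ is a Lipschitz submanifold then it is coisotropic almost everywhere.
\end{cor}

\begin{cor}\label{eg}
Let $N$ be a smooth coisotropic submanifold and $\psi$ a symplectic homeomorphism. Suppose that $\psi|_N$ is differentiable at a point $p$, and that its derivative $A$ at $p$ is injective on $T_pN^\omega$. Then $A^*\omega=\omega|_{T_pN}$.
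\end{cor}

\begin{proof}[Proof of the corollaries, assuming Theorem \ref{main}]
Corollary \ref{lip} follows from Remark \ref{rad}. For Corollary \ref{eg}, shrink $N$ around $p$ so that it has a smooth reduction $\varpi\co N\to(B,\omega_B)$. The graph of $\varpi$ is Lagrangian in $(M\times B,\omega\oplus-\omega_B)$. Its image under $\psi\times\mathrm{id}$ is parametrized by $(\psi|_N,\varpi)$, whose derivative $(A,d\varpi)$ at $p$ is injective. By (iii) the image of this derivative is Lagrangian, so $A^*\omega=(d\varpi)^*\omega_B=\omega|_{T_pN}$.
\end{proof}

The closest earlier results are these. Viterbo \cite{V} introduced $\gamma$-coisotropic sets, a spectral variant of local rigidity, and Guillermou and Viterbo \cite{GV} showed that they are involutive in the sense of Kashiwara and Schapira. This shows that $C^1$ images of smooth coisotropic submanifolds are coisotropic. However, involutivity is vacuous at a point where the limits of secants with two moving endpoints span the ambient space, and a Lipschitz submanifold can have this property everywhere. Corollary \ref{eg} was proved by Buhovsky and Opshtein \cite[Proposition 7]{BO} when $\psi|_N$ is a diffeomorphism onto a smooth submanifold. The number $\pi r^2/2$ is the Lisi--Rieser capacity of a ball relative to a coisotropic subspace \cite{LR}; for the corresponding energy-capacity inequality for smooth Lagrangians see \cite{HLS}.

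We will prove the conclusion of (iii) wherever a set is flattenable and has a tangent space. It therefore also holds for the $C^0$-coisotropic submanifolds of \cite{HLS} of positive codimension.

Taking $\psi=\mathrm{id}$ shows that (iii) implies (ii). The implication from (ii) to (i) is an adaptation of arguments in \cite{U,GV}.

\begin{lemma}\label{cheap}
Suppose that $f\in C_c^\infty(W)$ has $|f|<\ep$ on $N\cap W$ and $\phi_f^1(\bar U)\cap N=\varnothing$. Then $e_W(U,N)\leq4\ep$.
\end{lemma}

\begin{proof}
Choose a smooth $b\co\R\to\R$ vanishing on $[-\ep,\ep]$ with $|b(s)-s|\leq2\ep$. The flow of $b\circ f$ fixes $N\cap W$ pointwise. So $(\phi^1_{b\circ f})^{-1}\phi_f^1$, which is generated by $f-b\circ f$, also moves $\bar U$ off $N$.
\end{proof}

\begin{proof}[Proof that (ii) implies (i)]
Suppose $T_pN$ is not coisotropic, and let $W$ be any neighborhood of $p$. There are $f,h\in C^1_c(W)$ vanishing on $N$ with $\{h,f\}(p)>0$. Take $f_j\in C_c^\infty(W)$ converging to $f$ in $C^1$. For large $j$ we have $\{h,f_j\}\geq c>0$ on a fixed ball about $p$. The fields $X_{f_j}$ are uniformly bounded, so there are $\tau>0$ and a neighborhood $U$ of $p$ such that their trajectories from $\bar U$ stay in this ball for time $\tau$, and $|h|<c\tau$ on $\bar U$. Then $h>0$ on $\phi^\tau_{f_j}(\bar U)$. Since $\sup_N|f_j|\to0$, Lemma \ref{cheap} gives $e_W(U,N)=0$.
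\end{proof}

For a proper linear subspace $V\subset\C^n$ we have
\begin{equation}\label{linear}
e_{\C^n}(B_1,V)\leq\frac\pi2,\qquad\text{and}\qquad e_{\C^n}(B_1,V)=0\ \text{ if $V$ is not coisotropic.}
\end{equation}
For the first claim we may assume $V\subset\{y_1=0\}$. Take a function $u(x_1)$ with $0\leq u\leq\frac\pi2+\ep$ and $u'>\sqrt{1-x_1^2}$ on $[-1,1]$, and cut it off far away. For the second, apply Lemma \ref{cheap} to a cutoff of a large linear function $f$ with $f|_V=0$ and $X_f\notin V$.

The implication from (i) to (iii) rests on the next theorem, which is proved in Section \ref{linksec}. No convergence of the embeddings $\chi_j$ is assumed. When $k=1$, a map $S^{k-1}\to\R^k\setminus\{0\}$ is said to have odd degree if its two values have opposite signs.

\begin{theorem}\label{limit}
Let $V\subset\C^n$ be a linear subspace of codimension $k$, where $1\leq k\leq n$. Let $\chi_j\co W_j\to\C^n$ be symplectic embeddings of open sets $W_j\subset\C^n$, and put $C_j=\chi_j^{-1}(P)$. Assume that:
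\begin{itemize}
\item each compact subset of $\C^n$ lies in $W_j$ for large $j$;
\item each compact subset of $\C^n\setminus V$ is disjoint from $C_j$ for large $j$;
\item $y\circ\chi_j$ has odd degree on the unit sphere of the Euclidean complement $V^\perp$ for large $j$.
\end{itemize}
Then $V$ is coisotropic and $e_{W_j}(B_1,C_j)\to\pi/2$.
\end{theorem}

Two lemmas will allow us to apply this.

\begin{lemma}\label{c1}
A $C^1$ coisotropic submanifold $N$ of codimension $k\geq1$ is flattenable at each of its points.
\end{lemma}

\begin{proof}
In suitable Darboux coordinates centered at the point, $N=\{y=h(x,z)\}$ with $h$ of class $C^1$. Put $g=y-h(x,z)$ and $g'=(x,z)$. Writing $\partial_i=\partial/\partial x_i$, we have
\[ \{g_l,g_i\}=\partial_ih_l-\partial_lh_i-\{h_i,h_l\}. \]
These functions vanish on $N$ and do not depend on $y$, so they vanish identically.

Choose smooth maps $h^j$ converging to $h$ in $C^1$ on a ball about $0$, and put $g^j=y-h^j$. Then $\{g^j_l,g^j_i\}\to0$ uniformly. Define
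\[ E^j_t=\sum_lx_lh^j_l(tx,z),\qquad G^j_t=y-t\,h^j(tx,z)\qquad(0\leq t\leq1). \]
The flow of $E^j$ preserves $x$ and moves $z$ at speed $O(|x|)$, uniformly in $j$. Its flow from time $1$ back to time $0$ therefore defines a symplectic embedding $\chi_j$ on a neighborhood of $0$ that is independent of $j$. The derivative of the $i$th component of $G^j_t$ along the flow is
\[ \partial_tG^j_{t,i}+\{G^j_{t,i},E^j_t\}=t\sum_lx_l\,\{g^j_l,g^j_i\}(tx,z), \]
which tends uniformly to $0$. Since $G^j_0=y$ and $G^j_1=g^j$, we get $y\circ\chi_j\to g$.
\end{proof}

\begin{lemma}\label{degree}
If $N\subset\C^n$ is flattenable at $0$ and has tangent space $V$ there, then $g$ has degree $\pm1$ on all small spheres about $0$ in $V^\perp$.
\end{lemma}

\begin{proof}
By invariance of domain, $\dim V^\perp=k$. Assume $\Psi(0)=0$, and let $\iota$ be as in Definition \ref{tandfn}. Near $0$ we have $N\cap V^\perp=\{0\}$. So for $t\in[0,1]$, each of the maps
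\[ \Psi(w-t\iota(v))-\Psi((1-t)\iota(v)),\qquad \bigl(g(w),\,(1-t)g'(w)-g'(\iota(v))\bigr), \]
defined for $(w,v)$ in a small neighborhood of the origin in $V^\perp\times V$, vanishes only at the origin. The two families agree at $t=0$. At $t=1$ the first has local degree $\pm1$, because $w-\iota(v)$ has invertible derivative at the origin and $\Psi$ is an open embedding. At $t=1$ the second is the product of $g|_{V^\perp}$ and $-g'\circ\iota$. Local degrees multiply under products, so $g|_{V^\perp}$ has local degree $\pm1$.
\end{proof}

\begin{proof}[Proof that (i) implies (iii), assuming Theorem \ref{limit}]
By Lemma \ref{c1} and Proposition \ref{invt}, $N'=\psi(N)$ is flattenable at $q$. Work in a Darboux chart centered at $q$, let $V$ be the tangent space, and let $W$ be small enough for Definition \ref{flatdfn}. Given $r_j\to0$, put $W_j=r_j^{-1}W$ and $N_j=r_j^{-1}(N'\cap W)$, and let
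\[ e_j=e_{W_j}(B_1,N_j)=r_j^{-2}e_W(B_{r_j},N'). \]
Each compact set disjoint from $V$ is eventually disjoint from $N_j$. Hence $\limsup e_j\leq\pi/2$ by \eqref{linear}.

Choose $\theta_j\in\Ham(W_j)$ moving $\bar B_1$ off $N_j$, with $\|\theta_j\|\leq e_j+1/j$. If $m_j\to\infty$ slowly enough, then for large $j$ the compact set
\[ Q_j=\theta_j(\bar B_1)\cup\{w:|w|\leq m_j,\ \mathrm{dist}(w,V)\geq1/m_j\} \]
lies in $W_j\setminus N_j$. Pass to a subsequence of the embeddings in Definition \ref{flatdfn} so that $|y\circ\chi_j-g|<|g|$ on $r_jQ_j$. By Lemma \ref{degree}, the symplectic embeddings $w\mapsto r_j^{-1}\chi_j(r_jw)$ satisfy the hypotheses of Theorem \ref{limit}. Moreover $\theta_j$ moves $\bar B_1$ off the corresponding set $C_j$. Hence $V$ is coisotropic and $\liminf e_j\geq\pi/2$.
\end{proof}

\begin{remark}
Theorem \ref{limit} bears on the question in \cite{HLS} about $C^0$-limits of coisotropic embeddings, which Laudenbach and Sikorav \cite{LS} treated for closed Lagrangians. It matters that each $C_j$ is straightened by a single chart. Indeed the graphs in $\C^2$ of
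\[ s+it\mapsto \sqrt{2(s+\sqrt j)/j}\;e^{-ijt}\qquad(s>-\sqrt j) \]
are Lagrangian, and converge uniformly on compact sets to the symplectic plane $\C\times\{0\}$.
\end{remark}

\section{Linking and disjunction energy}\label{linksec}

Since the charts $\chi_j$ are uncontrolled, we need a lower bound for the energy whose hypotheses are preserved by every symplectic embedding. We obtain it from a Floer homology class that is born early and dies late because of a linking number. The relation between linking and such classes is studied in \cite{Ulink}, and Floer theory for coisotropic subtori is used in \cite{HLS2}.

Call an autonomous Hamiltonian \emph{slow} if it has no nonconstant contractible closed orbit of period at most $1$. By \cite{Y}, a function on a Euclidean space whose Hessian has norm at most $1$ is slow.

On a torus $T=\C^n/\ell\Z^{2n}$, let $HF^b(H)$ be the $\Z/2$ Floer homology generated by contractible orbits of action less than $b$. Here a constant orbit $w$ has action $\int H_t(w)\,dt$, and $b$ is either $\infty$ or outside the action spectrum, which is closed and nowhere dense. We use the following standard facts; see \cite{Sch}, \cite[Section 4]{BPS} and \cite[Section 7]{SZ}.
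\begin{itemize}
\item[(F1)] If $\int\max(K_t-H_t)\,dt\leq b'-b$ there is a continuation map $HF^b(H)\to HF^{b'}(K)$. These maps are compatible with composition, and for $K=H$ they are induced by inclusion of complexes.
\item[(F2)] If $H$ and $K$ have the same time-one map and the same integral over $[0,1]\times T$, there are isomorphisms $HF^b(H)\cong HF^b(K)$ compatible with increasing $b$.
\item[(F3)] Let $G\geq0$ be slow, and suppose that $b=\infty$ or that $b>0$ and $G$ has no critical value in $(0,b]$. Then $HF^b(G)\cong H_*(\{G<b\})$. For two such pairs $(G,b)$ and $(F,b')$ with $F\leq G$ and $b\leq b'$, the continuation map is induced by inclusion of sublevel sets.
\end{itemize}
Fact (F3) reduces to the usual comparison with Morse homology for $C^2$-small functions. Indeed, for $0<s\leq1$ the spectrum of $sG$ consists of its critical values, so the maps $HF^b(G)\leftarrow HF^{sb}(G)\to HF^{sb}(sG)$ are isomorphisms, and they commute with continuation.

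\begin{prop}\label{key}
Let $a>0$, let $U\subset\C^n$ be open, and let $0\leq F\leq H$ be compactly supported slow functions on $\C^n$. Assume that:
\begin{itemize}
\item[(a)] each $b\in(0,a)$ is a regular value of $H$, and $\{H\geq b\}$ is contractible;
\item[(b)] $F$ has no critical value in $(0,2a)$, and $\{F\geq2a\}\setminus P$ contains a $(k-1)$-sphere $\Sigma$ on which $y$ has odd degree;
\item[(c)] for $t\in[0,1]$, $\ \phi_H^{-t}(P\cap\supp H)\subset U$ and $\phi_H^{-t}(\supp F)\cap U=\varnothing$.
\end{itemize}
Then $e_{\C^n}(U,P)\geq a$.
\end{prop}

\begin{proof}
Suppose that $\theta=\phi_\Theta^1$ moves $U$ off $P$ and that $\delta=\|\Theta\|<a$. Choose $\kappa\in C_c^\infty(U,[0,1])$ equal to $1$ near the compact set $\bigcup_t\phi_H^{-t}(P\cap\supp H)$, and put $K=\kappa H$. The isotopy $\phi_H^t\phi_K^{-t}$ is generated by
\[ L_t=(H-K)\circ\phi_H^{-t}=H\cdot(1-\kappa\circ\phi_H^{-t}). \]
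By (c), $L$ vanishes near $P$ and $L_t\geq F$. The function $K\circ\theta^{-1}$ is nonnegative and vanishes near $P$. Hence
\[ H'_t=L_t+K\circ\theta^{-1}\circ(\phi_L^t)^{-1}, \]
which generates $\phi_L^t\theta\phi_K^t\theta^{-1}$, also vanishes near $P$ and satisfies $H'_t\geq F$.

Take $\ell$ so large that all these Hamiltonians are supported in the cube $(-\ell/4,\ell/4)^{2n}$, and regard them as functions on $T$.\footnote{To make $H'$ periodic in time, interpolate with $F$ for $t$ near $0$ and $1$. This preserves both properties of $H'$ and increases the constant $\delta$ in \eqref{inter} by an arbitrarily small amount.} We can generate $\phi_{H'}^1$ by running $-\Theta_{1-t}$, $K$, $\Theta_t$ and $L_t$ in succession. Replacing the first and third by zero generates $\phi_H^1$ instead. The difference of these two concatenations, taken in either order, has $\int\max$ equal to $\delta$, and both have the same integral as $H$ and $H'$. So (F1) and (F2) give maps
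\begin{equation}\label{inter}
HF^\ep(H')\to HF^{\ep+\delta}(H)\to HF^{\ep+2\delta}(H'),
\end{equation}
compatible with increasing $\ep$, whose composition is induced by inclusion.

Let $P_0\subset T$ be the image of $P$, and let $P_1$ be its translate by $\ell/2$ in the $y_1$ direction. Let $G=G(y)$ be the pullback of a nonnegative Morse function on $\R^k/\ell\Z^k$, with $G^{-1}(0)=P_0\cup P_1$. After multiplying by a large constant we have $G\geq H'\geq F$. The orbits of $G$ are straight lines, so $G$ is slow however large it is. Choose a generic $\ep\in(0,a-\delta)$ below all positive critical values of $G$. Let $\xi\in HF^\ep(H')$ be the image of
\[ [P_0]+[P_1]\in H_*(\{G<\ep\})\cong HF^\ep(G). \]

The class $\xi$ vanishes in $HF^\infty(H')$, since $P_0$ and $P_1$ are homologous in $T$. On the other hand $\Sigma$ bounds a disk in the cube, and this disk has odd intersection number with $P_0\cup P_1$. So $P_0\cup P_1$ does not bound in $T\setminus\Sigma$, which contains $\{F<\ep+2\delta\}$. By (F3), $\xi$ has nonzero image in $HF^{\ep+2\delta}(F)$, and hence in $HF^{\ep+2\delta}(H')$.

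Finally let $b=\ep+\delta<a$. By (a) and duality, $H_*(T,\{H<b\})\cong H^{2n-*}(\{H\geq b\})$ is spanned by the image of the fundamental class of $T$. Thus $H_*(\{H<b\})\to H_*(T)$ is injective, which means that $HF^b(H)\to HF^\infty(H)$ is injective. The first map in \eqref{inter} therefore sends $\xi$ to zero, contradicting the previous paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
The first two hypotheses give
\begin{equation}\label{upper}
\limsup e_{W_j}(B_1,C_j)\leq e_{\C^n}(B_1,V).
\end{equation}
For lower bounds we use the following test functions. Fix a smooth $\gamma\co[0,\infty)\to[0,2]$ that equals $1$ on $[0,1]$, $2$ on $[2,3]$ and $0$ on $[4,\infty)$, and has nonzero derivative elsewhere. Let $\beta$ equal $2\gamma-2$ on $[0,2]$ and $\gamma$ on $[2,\infty)$. Let $f\co V\to[0,a]$ be smooth, compactly supported and nonincreasing along rays, with $f(0)=a$ and no critical value in $(0,a)$. For $R\geq1$ and $(v,w)\in V\oplus V^\perp$, put
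\[ H=f(v)\,\gamma(|w|/R),\qquad F=f(v)\,\beta(|w|/R). \]
Then $0\leq F\leq H$. The critical values of $H$ are $0,a,2a$, and those of $F$ are $0,2a$. For $0<b<a$, scaling $v$ to $0$ retracts $\{H\geq b\}$ onto a disk in $V^\perp$. The sphere of radius $2R$ in $V^\perp$ lies in $\{F=2a\}$, and $y\circ\chi_j$ has odd degree on it for large $j$.

Suppose that $H$ and $F$ are slow, and that (c) holds for a bounded open set $U$ with $V$ in place of $P$. The points of $\supp H$ whose backward trajectory for time $1$ is not contained in $U$ form a compact set disjoint from $V$. So (c) also holds with $C_j$ in place of $P$ for large $j$. Pushing everything forward by $\chi_j$ and applying Proposition \ref{key}, we get
\begin{equation}\label{lower}
\liminf e_{W_j}(U,C_j)\geq a.
\end{equation}

\emph{The subspace $V$ is coisotropic.} Take $R=2$, $U=B_1$, and $f=af_0$ for a fixed radial bump function $f_0$ supported in $B_{1/2}$. For small $a$ the functions $H$ and $F$ are $C^2$-small, so \eqref{lower} applies. By \eqref{upper} and \eqref{linear}, $V$ is coisotropic.

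\emph{The constant is $\pi/2$.} After a unitary change of coordinates $V=P$, so that $v=(x,z)$ and $|w|=|y|$. Fix $0<a<\pi/2$. For suitable $\ep>0$ and $\tau<1$ there is a smooth $\rho\co[0,\infty)\to[0,a]$, equal to $a$ on $[0,2\ep]$ and supported in $[0,\pi/2)$, with $-\tau\leq\rho'<0$ wherever $0<\rho<a$. Let $\sigma$ be smooth and constant on $[0,\ep]$, with $0\leq\sigma'\leq1$ and $\sigma(s)=s$ for $s\geq2\ep$. Note that $\sigma(s)\geq\max(s,\ep)$. Take
\[ f(x,z)=\rho\left(\sigma(|x|)+\tfrac\pi2|z|^2\right). \]

For large $R$, both $H$ and $F$ are slow. Indeed $|z|$ is conserved by their flows. For fixed $|z|$, the Hamiltonian governing $(x,y)$ has Hessian $O(1/R)$ in the symplectic coordinates $(\sqrt R\,x,y/\sqrt R)$, uniformly in $|z|$. So $(x,y)$ is constant on any orbit of period at most $1$. Then $z$ rotates at constant angular speed at most $2\pi\tau<2\pi$, so it is constant too.

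On $\{|y|\leq R\}$ the flow of $H$ has $\dot x=0$ and $\dot y=\nabla_xf$. So, for every $R$, the backward trajectories from $P\cap\supp H$ stay for time $1$ in the set $S$ of points $((s+it)u,z)$ with
\[ u\in S^{k-1}\subset\R^k,\qquad s+it\in[0,\ep]\cup Q,\qquad\tfrac2\pi\sigma(s)+|z|^2<1, \]
where $Q=[\ep,\pi/2]+i[0,\tau]$. We claim that some $\Xi\in\Ham(\C^n)$ preserves $P$ and maps $S$ into $B_1$.

For $0<\lambda\leq\pi$ put $c_\lambda=1/\lambda-1/\pi$ and
\[ \zeta_\lambda(s+it)=\sqrt{2s/\lambda+c_\lambda^2}\;e^{i\lambda t}-c_\lambda. \]
These are area-preserving embeddings of a neighborhood of $Q$, and they extend smoothly to $\lambda=0$ by the inclusion. They send the bottom edge of $Q$ to the positive real axis and the rest of $Q$ to the open upper half-plane. In particular $\zeta_\lambda(Q)$ is disjoint from $-\zeta_\lambda(Q)$. So the isotopy of $Q$ is generated by functions $\zeta\mapsto E_\lambda(\zeta^2)$, where $E_\lambda\in C_c^\infty(\C\setminus\{0\})$ vanishes on the positive real axis.

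The Hamiltonian $E_\lambda\left(\sum_l(x_l+iy_l)^2\right)$ on $\C^n$ vanishes on $P$. Its gradient is tangent to each complex line $\C u\times\{z\}$, so it induces the planar isotopy on each such line. Cut it off far away and let $\Xi$ be the resulting map at $\lambda=\pi$. Then $\Xi(P)=P$. Since $|\zeta_\pi(s+it)|^2=2s/\pi$, and $[0,\ep]$ is carried to $[0,\sqrt{2\ep/\pi}]$, we have $\Xi(S)\subset B_1$, as claimed.

The embeddings $\chi_j\circ\Xi$ again satisfy the hypotheses of the theorem; for the degree, use a large sphere outside the support of $\Xi$. Put $U=\Xi^{-1}(B_1)\supset S$. Since $|X_H|$ is bounded independently of $R$ and $\supp F\subset\{|y|\geq R\}$, condition (c) holds for large $R$. Now \eqref{lower} gives
\[ \liminf e_{W_j}(B_1,C_j)=\liminf e_{W_j}(U,\Xi^{-1}(C_j))\geq a. \]
Letting $a\to\pi/2$ and using \eqref{upper} and \eqref{linear} completes the proof of Theorem \ref{limit}, and hence of Theorem \ref{main}.
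\end{proof}

\section{Local rigidity and Lipschitz submanifolds}

In view of Corollary \ref{lip}, one might expect a Lipschitz submanifold to be locally rigid at every point exactly when it is coisotropic almost everywhere. Both implications are false. The first example also shows that local rigidity alone could not have given Corollary \ref{lip}.

\begin{prop}\label{ex1}
There is a Lipschitz graph $N\subset\C^3$ of codimension two, all of whose points are locally rigid, whose tangent space is symplectic on a set of positive measure.
\end{prop}

\begin{proof}
Let $A\subset\R$ be compact, nowhere dense and of positive measure, and let $h(s)=\int_0^s1_A$. With $k=2$ and $z=s+it$, put
\[ N=\{y_1=h(s),\ y_2=h(t)\}. \]
Where $h'(s)=h'(t)=1$, the tangent space is $\{y_1=s,\ y_2=t\}$, which is symplectic.

Let $W$ be a bounded open set, regarded as a subset of a large torus $T$, and let $U\subset W$ be an open set meeting $N$. Since $h$ is locally constant on a dense open set, $U$ meets a Lagrangian $\{y=\mathrm{const},\ z\in S\}\subset N$, where $S$ is a small circle. This projects to a compact Lagrangian $L\subset T$. By \cite[Corollary 4.10]{U1}, positive energy is needed to move an open set off a compact Lagrangian that it meets in a closed symplectic manifold. So $e_W(U,N)\geq e_T(U,L)>0$.
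\end{proof}

\begin{prop}\label{ex2}
There is a Lipschitz submanifold $N\subset\C^2$, smooth and Lagrangian away from one point, such that this point is not locally rigid.
\end{prop}

\begin{proof}
The set $N$ will be the cone over a Legendrian unknot in $S^3$. Such a cone is Lagrangian away from $0$. It is the image of a plane under the homogeneous extension of a diffeomorphism of $S^3$, which is bi-Lipschitz.

Here $k=n=2$ and $P=\R^2$. Fix a symplectic plane $V$ transverse to $P$, and $c_0>0$ such that $Z=\{\frac14\leq|x|\leq\frac34,\ |y|\leq c_0\}$ lies in $B_1\setminus V$. Fix a smooth nonincreasing $\kappa\co[0,\infty)\to[0,1]$, equal to $1$ near $0$ and supported in $[0,1)$. Put $c=c_0/(6\max|\kappa'|)$ and $\eta=c/8$.

By \eqref{linear} there are a ball $W\supset\bar B_1$ centered at $0$ and $\theta\in\Ham(W)$ with $\|\theta\|<\eta$ and $\theta(\bar B_1)\cap V=\varnothing$. Let $O\subset S^3\setminus P$ be a neighborhood of $V\cap S^3$ whose cone misses $\theta(\bar B_1)\cup Z$.

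\emph{Step 1: the cone, and a disk meeting it once.} The Legendrian knot $i\R^2\cap S^3$ is smoothly isotopic in $S^3\setminus P$ to $V\cap S^3$, and hence to a Legendrian knot in $O$. Smoothly isotopic Legendrian knots in a contact $3$-manifold become Legendrian isotopic after suitable stabilizations (\cite{FT}, \cite[Theorem 4.1]{DG}). Stabilize the first knot near $(-i,0)$ and the second inside $O$, and call the resulting cones $N_1$ and $N$. Extending the Legendrian isotopy and lifting it gives a dilation-equivariant symplectomorphism $\Phi$ of $\C^2\setminus\{0\}$ that fixes $P\setminus\{0\}$ pointwise and takes $N_1\setminus\{0\}$ to $N\setminus\{0\}$.

For small $\ep>0$, the graph $\{y=\ep\nabla(x_1\kappa(|x|))\}$ meets $N_1$ only at $(i\ep,0)$, and does so transversely. Apply $\Phi$ and a dilation. We obtain a Lagrangian embedding of $\R^2$ that is the inclusion on $\{|x|\geq\frac18\}$, sends $\{|x|<\frac18\}$ into $B_{1/8}\setminus\{0\}$, and meets $N$ only at the image of $0$, transversely.

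By the Weinstein neighborhood theorem, for small $\ep_0<c_0$ this extends to a symplectic embedding
\[ J\co\{|x|\leq\tfrac34,\ |y|\leq\ep_0\}\cup\{\tfrac13\leq|x|\leq\tfrac34,\ |y|\leq c_0\}\to B_1\setminus\{0\} \]
that is the identity where $|x|\geq\frac14$ and has $J^{-1}(N)=\{x=0\}$. Let $m\co[0,\frac34]\to[\ep_0,c_0]$ be smooth, equal to $\ep_0$ on $[0,\frac25]$ and to $c_0$ on $[\frac12,\frac34]$. Define $K\in C_c^\infty(B_1\setminus\{0\})$ in the chart $J$ as $\kappa(|y|/m(|x|))$, cut off in the region $\frac23<|x|<\frac34$.

On a nonconstant trajectory of $K$ starting at $x=0$, the vectors $x$ and $y$ stay on a fixed line. As long as $|x|\leq\frac23$, the quantity $|y|/m$ is conserved and $|x|$ increases at speed $|\kappa'|/m$. Crossing $[\frac12,\frac23]$ takes time at least $c$. Thus
\begin{equation}\label{chord}
N\cap\phi_K^t(N)\subset\mathrm{Crit}(K)\qquad(0<t\leq c).
\end{equation}

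\emph{Step 2: the flow of $K$ moves $N$ cheaply.} For $\phi\in\Ham(W)$ let
\[ \delta(\phi)=\inf\{\|\phi'\|:\phi'\in\Ham(W),\ \phi'(N)=\phi(N)\}. \]
This is the Chekanov--Hofer pseudodistance from $N$ to $\phi(N)$ \cite{Che,U1}. It is subadditive, invariant under inversion, and zero on the stabilizer of $N$. Suppose $\phi$ is supported in $B_\lambda$ with $\lambda\leq1$, and let $\theta_\lambda(w)=\lambda\theta(w/\lambda)$. As in \cite[Section 3]{U}, the commutator $\phi\theta_\lambda\phi^{-1}\theta_\lambda^{-1}$ agrees with $\phi$ on $N$, so
\begin{equation}\label{small}
\delta(\phi)\leq2\eta\lambda^2.
\end{equation}

We now rescale, in the spirit of Sikorav's argument in \cite[Section 4]{Che}. Fix $0<t\leq c$ and put $\lambda_0=\sqrt{t/c}$. For $\lambda\in[\lambda_0,1]$ let $K_\lambda(w)=tK(w/\lambda)$, whose time-one map is $\phi_\lambda(w)=\lambda\phi_K^{t/\lambda^2}(w/\lambda)$. The path $\lambda\mapsto\phi_\lambda$ is generated by
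\[ G_\lambda=\int_0^1(\partial_\lambda K_\lambda)\circ\phi_{K_\lambda}^{-s}\,ds. \]
This vanishes at critical points of $K_\lambda$, and so on $N\cap\phi_\lambda(N)$ by \eqref{chord}. Given $\ep>0$, a partition of unity splits it as $G_\lambda=G^1_\lambda+G^2_\lambda+G^3_\lambda$, where $G^1_\lambda$ vanishes near $N$, $G^2_\lambda$ vanishes near $\phi_\lambda(N)$, and $|G^3_\lambda|<\ep$. The flow of $G^1+G^3$ carries $\phi_{\lambda_0}(N)$ to $\phi_1(N)$. It is within Hofer distance $2\ep$ of the flow of $G^1$, which preserves $N$. Letting $\ep\to0$ and using \eqref{small}, we get
\begin{equation}\label{Kcheap}
\delta(\phi_K^t)\leq\delta(\phi_{\lambda_0})\leq2\eta t/c=t/4.
\end{equation}

\emph{Step 3: every flow moves $N$ cheaply.} For $H\in C_c^\infty(W)$ put
\[ \nu(H)=\limsup_{t\to0^+}\delta(\phi_H^t)/t. \]
The Hofer distance from $\phi^t_{H+H'}$ to $\phi_H^t\phi_{H'}^t$ is $O(t^2)$, so $\nu$ is a seminorm. It is invariant under the stabilizer of $N$. It vanishes on functions that vanish near $N$, so $\nu(H)\leq2\sup_N|H|$. Subadditivity gives $\delta(\phi_H^t)\leq t\nu(H)$. Approximating by piecewise autonomous Hamiltonians then gives $\delta(\phi_H^1)\leq\int_0^1\nu(H_t)\,dt$ for time-dependent $H$.

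We claim that $\nu(H)\leq\frac12\sup|H|$ if $H$ vanishes near $0$. By the Hahn--Banach and Riesz theorems there is a finite signed measure $\mu$ on the annulus $N^*=(N\cap W)\setminus\{0\}$ such that $\int H\,d\mu=\nu(H)$ and $|\int H'\,d\mu|\leq\nu(H')$ for all $H'\in C_c^\infty(W\setminus\{0\})$. Now $K|_{N^*}$ is a bump function on a disk, and compactly supported isotopies of the Lagrangian $N^*$ extend to Hamiltonian isotopies preserving $N$. So the indicator function of any smooth closed disk $D\subset N^*$ is a bounded pointwise limit of restrictions of functions $K\circ\xi$ with $\xi$ in the stabilizer. By \eqref{Kcheap}, $|\mu(D)|\leq\nu(K)\leq\frac14$.

Every Borel subset of $N^*$ can be approximated in $|\mu|$-measure by a single disk. To see this, approximate it by finitely many disjoint closed disks, and join these into a tree by thin bands along $|\mu|$-null arcs. Applying this to a Hahn decomposition gives $|\mu|(N^*)\leq\frac12$, which proves the claim.

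Now let $H$ be any time-dependent Hamiltonian on $W$. After a $C^0$-small change, each $H_t$ is constant on a ball $B_\lambda$, with $\lambda$ as small as we like. Let $b(w)=\kappa(|w|/\lambda)$. The flows of $(1-b)H$ and $bH$ commute, so the claim and \eqref{small} give $\delta(\phi_H^1)\leq\frac12\|H\|+2\eta\lambda^2$. Hence $\delta(\phi)\leq\frac12\|\phi\|$ for all $\phi\in\Ham(W)$. Since $\delta(\phi)$ depends only on $\phi(N)$, taking the infimum gives $\delta\leq\frac12\delta$, so $\delta=0$.

Finally, choose $\phi\in\Ham(W)$ and a neighborhood $U$ of $0$ with $\bar U\cap\phi(N)=\varnothing$. Since $\delta(\phi)=0$, we have $e_W(U,N)=0$. By dilation the same holds, with a smaller $U$, in every neighborhood of $0$. So $0$ is not locally rigid.
\end{proof}

\begin{remark}
Neither of these two submanifolds is the image of a $C^1$ coisotropic submanifold under a symplectic homeomorphism. For the first this follows from Corollary \ref{lip}. For the second it follows from Theorem \ref{main} and the invariance of local rigidity \cite[Proposition 1.4]{U}. We do not know whether Corollary \ref{lip} remains true when $N$ itself is only Lipschitz and coisotropic almost everywhere.
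\end{remark}

\begin{thebibliography}{HLS16}
\bibitem[BPS]{BPS} P. Biran, L. Polterovich, and D. Salamon, \emph{Propagation in Hamiltonian dynamics and relative symplectic homology}, Duke Math. J. \textbf{119} (2003).
\bibitem[BO]{BO} L. Buhovsky and E. Opshtein, \emph{Some quantitative results in $C^0$ symplectic geometry}, Invent. Math. \textbf{205} (2016).
\bibitem[Che]{Che} Yu. Chekanov, \emph{Invariant Finsler metrics on the space of Lagrangian embeddings}, Math. Z. \textbf{234} (2000).
\bibitem[DG]{DG} F. Ding and H. Geiges, \emph{Handle moves in contact surgery diagrams}, J. Topol. \textbf{2} (2009).
\bibitem[FT]{FT} D. Fuchs and S. Tabachnikov, \emph{Invariants of Legendrian and transverse knots in the standard contact space}, Topology \textbf{36} (1997).
\bibitem[GV]{GV} S. Guillermou and C. Viterbo, \emph{The singular support of sheaves is $\gamma$-coisotropic}, arXiv:2203.12977.
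\bibitem[HLS15]{HLS} V. Humili\`ere, R. Leclercq, and S. Seyfaddini, \emph{Coisotropic rigidity and $C^0$-symplectic geometry}, Duke Math. J. \textbf{164} (2015).
\bibitem[HLS16]{HLS2} V. Humili\`ere, R. Leclercq, and S. Seyfaddini, \emph{Reduction of symplectic homeomorphisms}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016).
\bibitem[LS]{LS} F. Laudenbach and J.-C. Sikorav, \emph{Hamiltonian disjunction and limits of Lagrangian submanifolds}, Int. Math. Res. Not. (1994).
\bibitem[LR]{LR} S. Lisi and A. Rieser, \emph{Coisotropic Hofer--Zehnder capacities and non-squeezing for relative embeddings}, J. Symplectic Geom. \textbf{18} (2020).
\bibitem[SZ]{SZ} D. Salamon and E. Zehnder, \emph{Morse theory for periodic solutions of Hamiltonian systems and the Maslov index}, Comm. Pure Appl. Math. \textbf{45} (1992).
\bibitem[Sch]{Sch} M. Schwarz, \emph{On the action spectrum for closed symplectically aspherical manifolds}, Pacific J. Math. \textbf{193} (2000).
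\bibitem[U14a]{U1} M. Usher, \emph{Submanifolds and the Hofer norm}, J. Eur. Math. Soc. \textbf{16} (2014).
\bibitem[U14b]{Ulink} M. Usher, \emph{Linking and the Morse complex}, Ann. Fac. Sci. Toulouse Math. \textbf{23} (2014).
\bibitem[U19]{U} M. Usher, \emph{Local rigidity, symplectic homeomorphisms, and coisotropic submanifolds}, arXiv:1912.13043.
\bibitem[V]{V} C. Viterbo, \emph{On the supports in the Humili\`ere completion and $\gamma$-coisotropic sets}, arXiv:2204.04133.
\bibitem[Y]{Y} J. Yorke, \emph{Periods of periodic solutions and the Lipschitz constant}, Proc. Amer. Math. Soc. \textbf{22} (1969).
\end{thebibliography}
\end{document}
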